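\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Multipliers of Musielak--Orlicz--Sobolev spaces]{Pointwise multipliers of Musielak--Orlicz--Sobolev spaces and trace inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the pointwise multipliers from a Musielak--Orlicz--Sobolev space $W^{m,\varphi_1}(\R^n)$ of any order $m\geq1$ into a Musielak--Orlicz space $L^{\varphi}(\mu)$. The measure $\mu$ and the function $\varphi$ are arbitrary. The growth of $\varphi_1$ is also arbitrary, and its dependence on $x$ is restricted only by a standard continuity condition, which is void in the Orlicz case. The description uses no capacities. It consists of a condition on single cubes and a condition on medians of local Wolff potentials. In particular, it solves the trace problem for all Orlicz--Sobolev spaces. We also prove Wolff's inequality for arbitrary Young functions and characterize the multipliers between two first order spaces.
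\end{abstract}

\maketitle

\section{Introduction}

A function $g$ is a pointwise multiplier from a function space $X$ to a function space $Y$ if $u\mapsto gu$ maps $X$ boundedly into $Y$. Such functions form the space $M(X,Y)$. For spaces of Orlicz type defined without derivatives, $M(X,Y)$ is well understood. Building on \cite{DR00} and \cite{LT17}, Le\'snik and Tomaszewski \cite{LT21} proved the formula
\begin{equation}\label{zero}
M(L^{\varphi_1},L^{\varphi})=L^{\varphi\ominus\varphi_1}
\end{equation}
for Musielak--Orlicz spaces, where $\varphi\ominus\varphi_1$ is a generalized Young conjugate. It requires no growth conditions and no relation between $\varphi_1$ and $\varphi$. Versions for Calder\'on--Lozanovski\u{\i} spaces can be found in \cite{KT24,Be25}.

Our aim is a result of this kind when $X$ is a Sobolev space. We ask for which $g$ the inequality
\begin{equation}\label{trace}
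\norm{gu}_{L^{\varphi}(\mu)}\leq C\norm{\nabla^m u}_{L^{\varphi_1}(\R^n)},\qquad u\in C_c^\infty(\R^n),
\end{equation}
or its inhomogeneous version, is true. For $g=1$ this is the trace problem for the measure $\mu$.

For powers, $\varphi_1=t^p$ and $\varphi=t^q$, the answer is the basis of the theory of Sobolev multipliers \cite{Ma11,MS09}, and it depends on the exponents. If $p=1$ (Maz'ya, and Meyers--Ziemer \cite{MZ77}) or $p<q$ (Adams \cite{Ad71}), it is a condition on the measure of balls. If $p=q>1$, it is the capacitary condition of Maz'ya or the testing condition of Kerman and Sawyer \cite{KS86}. If $q<p$, there is a capacitary criterion of Maz'ya and Netrusov \cite{MN95} and a criterion in terms of Wolff potentials due to Cascante, Ortega and Verbitsky \cite{COV00}. A unified treatment of positive dyadic operators for $1<p,q<\infty$ is given in \cite{HHL16}.

Beyond powers, optimal embeddings are known for Lebesgue measure \cite{Ci96,CD24} and for the class of measures with $\mu(B_r)\leq Cr^d$ \cite{CPS20}. For individual measures there are capacitary criteria when the gradient lies in $L^p$ \cite{Ma11}. Anoop, Das and Roy \cite{ADR23} give such a criterion for $m=1$ under submultiplicativity assumptions, when $\varphi\circ\varphi_1^{-1}$ is superadditive. As far as we know, no criterion was available for a general measure and a general pair of Young functions, even for $m=1$ and reflexive spaces. There are two obstacles. First, the regimes $p<q$, $p=q$ and $q<p$ may alternate from point to point and from one level of $u$ to the next. Second, without reflexivity \eqref{trace} is in general not equivalent to an inequality for the Riesz potential.

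We give such a criterion in Theorem \ref{main}. For each level $t>0$ consider the measure $d\mu_t=\varphi(x,t|g|)\,d\mu$. Call a dyadic cube $Q$ with $\mu_t(Q)\leq1$ exceptional if the local Wolff potential of $\mu_t/t$ exceeds $t$ on more than half of $Q$, as measured by $\mu_t$. Let $E_t$ be the union of these cubes. Then \eqref{trace} holds if and only if, after $g$ is multiplied by a small constant,
\[
\sup_Q\gamma(Q)\norm{g\chi_Q}_{L^\varphi(\mu)}\leq1
\qquad\text{and}\qquad
\sum_{k\in\Z}\mu_{2^k}(E_{2^k})\leq1 .
\]
Here $\gamma(Q)$ is an explicit number that depends only on $Q$, $m$ and $\varphi_1$. The best constant in \eqref{trace} is determined up to a factor independent of the growth of $\varphi_1$ and $\varphi$. The only hypothesis is the continuity condition \eqref{A} on $x\mapsto\varphi_1(x,t)$. Thus the theorem covers all Orlicz--Sobolev spaces, from $W^{m,1}$ to $W^{m,\infty}$, as well as the usual variable exponent and double phase spaces.

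The proof has two parts. We first show that, as far as pointwise majorants are concerned, the unit ball of $W^{m,\varphi_1}$ can be replaced by the image of a ball of sequences under a Hardy operator on the dyadic tree (Theorem \ref{discrete}). For $m=1$, one half of this is a pointwise form of the weighted Meyers--Ziemer inequality (see \cite{BMOPR26}), and we prove it by telescoping medians in the spirit of \cite{Le10}. For $L^p$, dyadic and tree models go back to \cite{HW83,ARSW14}. We then solve the problem on the tree, where Maz'ya's truncation method is available for every $m$. The passage from medians to means is the John--Str\"omberg argument \cite{St79}, and the induction in the necessity part is adapted from \cite{DR00,LT17,LT21}. Lemma \ref{energy} takes the place of the maximal theorem, which is not available here.

Section 2 fixes the notation. In Section 3 we define the quantities that enter the criterion and prove the lemmas. Section 4 contains the main theorem and its consequences. In Section 5 we combine it with \eqref{zero} to describe $M(W^{1,\varphi_1},W^{1,\varphi})$.

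\section{Notation and preliminaries}

By a \emph{Young function} we mean a convex, left-continuous $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$. Then $\Phi(s)/s$ is nondecreasing, so $\Phi$ is superadditive. We call $\Phi$ \emph{non-degenerate} if it is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. In this case $\Phi^*(d)=\sup_{s\geq0}(sd-\Phi(s))$ is also non-degenerate and $\Phi^{**}=\Phi$. Moreover, for $d>0$ and finite $h\geq0$,
\begin{equation}\label{young}
h\leq\Phi^*(d)/d\quad\Longrightarrow\quad\Phi(h)\leq hd .
\end{equation}
Indeed, $sh-\Phi^*(s)$ is at most $0$ for $s\geq d$ and at most $hd$ for $s<d$.

A \emph{Musielak--Orlicz function} $\varphi(x,t)$ is a Young function of $t$ for every $x$, and is measurable in $x$ for every $t$. Given a measure $\mu$, we put
\[
I_\varphi(f)=\int\varphi(x,|f(x)|)\,d\mu(x),\qquad
\norm{f}_\varphi=\inf\{\lambda>0:I_\varphi(f/\lambda)\leq1\}.
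\]
We will use the Fatou property of $\norm{\cdot}_\varphi$ and the relations
\begin{equation}\label{nm}
I_\varphi(f)\leq1\iff\norm{f}_\varphi\leq1\ \Longrightarrow\ I_\varphi(f)\leq\norm{f}_\varphi .
\end{equation}
See \cite{Mu83,HH19} for these facts. Throughout, $\mu$ is a $\sigma$-finite Borel measure on $\R^n$, and $\varphi$ is an arbitrary, possibly degenerate, Musielak--Orlicz function over $\mu$. The function $\varphi_1$ is always taken over Lebesgue measure, and each $\varphi_1(x,\cdot)$ is non-degenerate.

Fix $n,m\geq1$. We treat homogeneous and inhomogeneous spaces together by means of a parameter $\ell_0\in\{1,\infty\}$. Put
\[
D_mu=|\nabla^mu|\quad\text{if }\ell_0=\infty,\qquad
D_mu=\sum_{j=0}^m|\nabla^ju|\quad\text{if }\ell_0=1 .
\]
The space $M(W^{m,\varphi_1},L^\varphi(\mu))$ consists of the measurable functions $g$ for which
\[
\norm{g}_M=\sup\{\norm{gu}_\varphi:u\in C_c^\infty(\R^n),\ \norm{D_mu}_{\varphi_1}\leq1\}<\infty .
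\]

We assume that there is $\beta\in(0,1]$ such that, for every cube $Q$ of side at most $3\ell_0$ and all $x,y\in Q$,
\begin{equation}\tag{A}\label{A}
\varphi_1(x,\beta t)\leq\varphi_1(y,t)\qquad\text{whenever }\varphi_1(y,t)\leq1/|Q| .
\end{equation}
This is a form of the condition known as (A1), see \cite{HH19,CD24}. It holds with $\beta=1$ for every Orlicz function. It holds for $t^p+a(x)t^q$ if $a\geq0$ is bounded and $\alpha$-H\"older and $1\leq p\leq q\leq p(1+\alpha/n)$. It also holds for a bounded, globally log-H\"older exponent $p(\cdot)\geq1$, after the usual change of $t^{p(x)}$ for $t\leq1$, which does not alter the space. The letter $C$ denotes constants depending only on $n$, $m$ and $\beta$, and $\approx$ means equivalence with such constants. We use the convention $0\cdot\infty=0$.

Let $\D$ be the family of half-open dyadic cubes of side at most $\ell_0$. From now on $P,Q,R$ denote members of $\D$. We write $\ell(P)$ for the side of $P$, $c_P$ for its centre and $3P$ for the concentric cube of triple side. We put
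\[
\Phi_P=\varphi_1(c_P,\cdot).
\]
For a family $h=(h_P)_{P\in\D}$ of non-negative numbers define
\[
\rho(h)=\sum_P|P|\,\Phi_P(h_P),\qquad Hh=\sum_P\ell(P)^mh_P\chi_P .
\]
Finally, $\kappa\geq0$ is a fixed smooth function with integral $1$ and support in the unit ball, and $\kappa_r=r^{-n}\kappa(\cdot/r)$.

\section{Auxiliary results}

We begin with the quantities that appear in the criterion. For $Q\in\D$ let
\[
\gamma(Q)=\inf\Big\{t>0:\sum_{P\supset Q}|P|\,\Phi_P^*\big(\ell(P)^{m-n}/t\big)\leq1\Big\}\in(0,\infty].
\]
Given a measurable function $g$ and $t>0$, put
\[
\mu_t(E)=\int_E\varphi(x,t|g(x)|)\,d\mu(x),\qquad\bar\mu_t(P)=\min\{\mu_t(P),1\},
\]
and
\[
d_t(P)=\frac{\bar\mu_t(P)}{t\,\ell(P)^{n-m}},\qquad
\omega_t(P)=\ell(P)^m\,\frac{\Phi_P^*(d_t(P))}{d_t(P)},
\]
with $\omega_t(P)=0$ if $d_t(P)=0$. Thus
\begin{equation}\label{ident}
|P|\,\Phi_P^*(d_t(P))=\omega_t(P)\,\bar\mu_t(P)/t .
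\end{equation}
The \emph{local Wolff potential} is
\[
W_{t,Q}=\sum_{P\subset Q}\omega_t(P)\chi_P .
\]
We call $Q$ \emph{$t$-exceptional} if
\[
\mu_t(Q)\leq1\qquad\text{and}\qquad\mu_t(\{W_{t,Q}>t\})>\tfrac12\mu_t(Q),
\]
and we denote the union of all $t$-exceptional cubes by $E_t$. The two conditions on $g$ are
\begin{gather}
\gamma(Q)\norm{g\chi_Q}_\varphi\leq1\quad\text{for all }Q\in\D,\tag{B}\label{B}\\
\sum_{k\in\Z}\mu_{2^k}(E_{2^k})\leq1.\tag{W}\label{W}
\end{gather}
Let $N(g)$ be the infimum of all $\lambda>0$ such that $g/\lambda$ satisfies both \eqref{B} and \eqref{W}.

\begin{example}\label{powers}
Let $\varphi_1=t$ and let $\varphi$ be arbitrary. Then $\gamma(P)\geq\ell(P)^{m-n}$, and $\bar\mu_t(P)\leq t\norm{g\chi_P}_\varphi$ by \eqref{nm}. So \eqref{B} gives $d_t(P)\leq1$ and $\omega_t(P)=0$, and \eqref{W} is redundant.

Next let $\varphi_1=t^p$ with $1<p<n/m$, $\varphi=t^q$, $g=1$ and $\ell_0=\infty$. Then $\gamma(Q)$ is a constant multiple of $\ell(Q)^{m-n/p}$, so \eqref{B} is the condition of Adams. If $\mu_t(P)\leq1$, then
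\[
\omega_t(P)=c_p\,t\,\big(t^{q-p}\mu(P)\,\ell(P)^{mp-n}\big)^{1/(p-1)} .
\]
For $p<q$, summing two geometric series shows that there are no exceptional cubes once \eqref{B} holds with a small constant. For $q<p$, the sum in \eqref{W} is bounded by a constant multiple of
\[
\int\Big(\sum_P\big(\mu(P)\,\ell(P)^{mp-n}\big)^{1/(p-1)}\chi_P\Big)^{\frac{q(p-1)}{p-q}}d\mu,
\]
which is the dyadic form of the quantity in \cite{COV00}. The case $p=q$ is covered by Corollary \ref{KS} below.
\end{example}

The first lemma collects all that we need from \eqref{A}. Part (i) is a variant of the well-known Jensen inequality for Musielak--Orlicz functions, cf.\ \cite{HH19}.

\begin{lemma}\label{freeze}
\begin{enumerate}
\item[(i)] If $0\leq\theta\leq\chi_P$, $f\geq0$ and $e:=\int\theta(y)\varphi_1(y,f(y))\,dy\leq1$, then
\[
|P|\,\Phi_P\Big(\frac{\beta}{2|P|}\int\theta f\,dy\Big)\leq e .
\]
\item[(ii)] If $\rho(h)\leq1$, then $\norm{\sup_Ph_P\chi_{3P}}_{\varphi_1}\leq3^n/\beta$.
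\item[(iii)] If $P\subset R$ and $|R|\,\Phi_R^*(d)\leq1$, then $\Phi_P^*(\beta d/2)\leq\Phi_R^*(d)$.
\item[(iv)] If $r=2^{-j}\leq1$, then $\norm{f*\kappa_r}_{\varphi_1}\leq C\norm{f}_{\varphi_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_P=\max\{s:\Phi_P(s)\leq1/|P|\}\in(0,\infty)$. We claim that for $y\in P$
\begin{equation}\label{lower}
\varphi_1(y,s)\geq
\begin{cases}
\Phi_P(\beta s)&\text{if }\beta s\leq\tau_P,\\
\beta s/(\tau_P|P|)&\text{if }\beta s>\tau_P .
\end{cases}
\end{equation}
The first line follows from \eqref{A} if $\varphi_1(y,s)\leq1/|P|$, and is obvious otherwise. For the second, \eqref{A} shows that $\varphi_1(y,s')>1/|P|$ whenever $\beta s'>\tau_P$. Now use $\varphi_1(y,s)\geq(s/s')\varphi_1(y,s')$ and let $s'\downarrow\tau_P/\beta$.

(i) Let $A_1$ and $A_2$ be the integrals of $\beta\theta f/|P|$ over $\{\beta f\leq\tau_P\}$ and over its complement. Jensen's inequality and \eqref{lower} give $\Phi_P(A_1)\leq e/|P|$. Also $A_2\leq e\tau_P$ by \eqref{lower}, so $\Phi_P(A_2)\leq e/|P|$. The assertion follows by convexity.

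(ii) We have $\Phi_P(3^{-n}h_P)\leq3^{-n}\Phi_P(h_P)\leq1/|3P|$. Hence \eqref{A} gives $\varphi_1(y,3^{-n}\beta h_P)\leq3^{-n}\Phi_P(h_P)$ for $y\in3P$. Integrate over $3P$ and sum over $P$.

(iii) Apply \eqref{lower} to the cube $R$ and the point $y=c_P$. If $\beta s\leq\tau_R$, then $\beta sd-\Phi_P(s)\leq\Phi_R^*(d)$. If $\beta s>\tau_R$, then $\Phi_P(s)\geq\beta sd/2$, because $d\tau_R\leq\Phi_R^*(d)+\Phi_R(\tau_R)\leq2/|R|$. In both cases $\beta sd/2-\Phi_P(s)\leq\Phi_R^*(d)$.

(iv) Let $\norm{f}_{\varphi_1}\leq1$. Put $h_P=\frac{\beta}{2|P|}\int_P|f|$ if $\ell(P)=r$, and $h_P=0$ otherwise. Then $\rho(h)\leq1$ by (i), and $|f*\kappa_r|\leq C\sup_Ph_P\chi_{3P}$. Now apply (ii).
\end{proof}

By (ii), bounded functions with compact support belong to $L^{\varphi_1}$.

The next lemma refines the estimate of $|u|$ by the Riesz potential of $|\nabla^mu|$. In that estimate each point contributes to all scales at once. Here its total contribution is at most one. Let $\Theta$ be the convex set of all families $\theta=(\theta_P)_{P\in\D}$ of measurable functions with $0\leq\theta_P\leq\chi_P$ and $\sum_P\theta_P\leq1$. Put
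\[
S^m_\theta f=\sum_P\ell(P)^{m-n}\Big(\int\theta_Pf\,dy\Big)\chi_P .
\]

\begin{lemma}\label{majorant}
For every $u\in C_c^\infty(\R^n)$ there is $\theta\in\Theta$ such that $|u|\leq CS^m_\theta(D_mu)$ everywhere.
\end{lemma}

\begin{proof}
First let $m=1$ and $v=|u|$. For each cube put
\[
\operatorname{med}(R)=\min\{s\geq0:|R\cap\{v>s\}|\leq|R|/2\},
\]
and let $\lambda_R$ be the largest of these medians over the children of $R$. If $\ell_0=\infty$, then $\lambda_R=0$ for all sufficiently large $R$. Define
\[
b_R=\max_{R'\supset R}\lambda_{R'},\qquad a_R=\max_{R'\supsetneq R}\lambda_{R'},
\]
where $a_R=0$ if $\ell(R)=\ell_0$. By continuity, $\lambda_R\to v(x)$ as $R$ shrinks to $x$. Telescoping gives
\begin{equation}\label{tele}
v\leq\sum_R(b_R-a_R)\chi_R .
\end{equation}
The sets $F_R=R\cap\{a_R<v<b_R\}$ are pairwise disjoint, since $a_R\geq b_{R'}$ for $R\subsetneq R'$.

Suppose that $b_R>a_R$. Then $b_R=\lambda_R$, so $v\geq b_R$ on a subset of $R$ of measure at least $2^{-n-1}|R|$. If $\ell(R)=\ell_0=1$, this gives $b_R\leq2^{n+1}\int_Rv$. If $\ell(R)<\ell_0$, then $a_R\geq\operatorname{med}(R)$, so $v\leq a_R$ on at least half of $R$. The $L^1$ Poincar\'e inequality on $R$, applied to $\min\{\max\{v,a_R\},b_R\}$, then yields
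\[
(b_R-a_R)|R|\leq C\ell(R)\int_{F_R}|\nabla u|\,dy .
\]
Take $\theta_R=\frac12\chi_{F_R}$ if $\ell(R)<\ell_0$ and $\theta_R=\frac12\chi_R$ if $\ell(R)=\ell_0$. Then $\theta\in\Theta$, and \eqref{tele} proves the lemma for $m=1$.

Now let $m\geq2$ and $f=D_mu$. Apply the case $m-1$ to each $\partial_iu$, and also to $u$ if $\ell_0=1$. Averaging the resulting families, we find $\eta\in\Theta$ with $D_1u\leq CS^{m-1}_\eta f$. Let $\theta$ be given by the case $m=1$, and write $\langle\theta_R\rangle_P=|P|^{-1}\int_P\theta_R$. Then
\[
|u|\leq C\sum_{R}\sum_{P}\ell(R)^{1-n}\ell(P)^{m-1}\langle\theta_R\rangle_P\Big(\int\eta_Pf\Big)\chi_R .
\]
Only nested pairs contribute. If $R\subset P$, then $\langle\theta_R\rangle_P\leq|R|/|P|$. Since $\sum_{R\subset P}\ell(R)\chi_R\leq2\ell(P)\chi_P$, these pairs contribute at most $2S^m_\eta f$ to the double sum. The pairs with $P\subsetneq R$ contribute exactly $S^m_\zeta f$, where
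\[
\zeta_R=\sum_{P\subsetneq R}\Big(\frac{\ell(P)}{\ell(R)}\Big)^{m-1}\langle\theta_R\rangle_P\,\eta_P .
\]
The function $\zeta_R$ vanishes outside $R$, and
\[
\sum_R\zeta_R\leq\sum_P\eta_P\sum_R\langle\theta_R\rangle_P\leq1 .
\]
Thus $\zeta\in\Theta$, and $(\eta+\zeta)/2$ is the required family.
\end{proof}

In the opposite direction, we need smooth functions which dominate a sum over all scales, while their derivatives are controlled by a maximum.

\begin{lemma}\label{test}
If $h$ is finitely supported, then there is $u\in C_c^\infty(\R^n)$ with $u\geq Hh$ and $D_mu\leq C\max_Ph_P\chi_{3P}$.
\end{lemma}

\begin{proof}
For $i\in\Z$ let $\mathcal P_i=\{P:2^{i-1}<h_P\leq2^i\}$. Let $O_i$ be the union of the interiors of the cubes $3P$, $P\in\mathcal P_i$, and let $\delta_i$ be the distance to $\R^n\setminus O_i$. For each side length $r$ occurring in $\mathcal P_i$ put
\[
\xi_{i,r}=\chi_{\{\delta_i>r/2\}}*\kappa_{r/4}.
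\]
This function equals $1$ where $\delta_i>3r/4$, vanishes where $\delta_i<r/4$, and satisfies $|\nabla^j\xi_{i,r}|\leq Cr^{-j}$ for $j\leq m$. Define
\[
u_i=\sum_rr^m\xi_{i,r},\qquad u=\sum_i2^iu_i .
\]
Both sums are finite.

If $x\in P\in\mathcal P_i$, then $\delta_i(x)\geq\ell(P)$, so $\xi_{i,\ell(P)}(x)=1$. Different cubes containing $x$ have different sides. Hence $u\geq Hh$.

For fixed $i$ and $x$, at most two dyadic numbers $r$ satisfy $r/4\leq\delta_i(x)\leq3r/4$. Only these contribute to the derivatives of $u_i$ at $x$. If $\ell_0=1$, we also have $r\leq1$ and $u_i\leq2$. Therefore $D_mu_i\leq C\chi_{O_i}$, and
\[
D_mu\leq C\sum_i2^i\chi_{O_i}\leq C\max_Ph_P\chi_{3P}.\qedhere
\]
\end{proof}

The remaining three lemmas concern the tree. The first says that an exceptional cube can be raised to the level $t$, on most of its mass, at a cost not exceeding that mass.

\begin{lemma}\label{raise}
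If $Q$ is $t$-exceptional, then there are a finitely supported $h$ and a Borel set $S\subset Q$ such that
\[
\rho(h)\leq\mu_t(Q),\qquad Hh=t\text{ on }S,\qquad\mu_t(S)>\tfrac12\mu_t(Q).
\]
\end{lemma}

\begin{proof}
Let $V$ be the part of the sum $W_{t,Q}$ that comes from cubes of side at least $\varepsilon$. For small $\varepsilon$ the set $S=\{V>t\}$ satisfies $\mu_t(S)>\frac12\mu_t(Q)$. For these cubes define $h_P$, going down from $Q$, by
\[
\ell(P)^mh_P=\min\Big\{\omega_t(P),\ t-\sum_{P\subsetneq R\subset Q}\ell(R)^mh_R\Big\},
\]
and put $h_P=0$ for all other cubes. Then $Hh=\min\{V,t\}$. By \eqref{young},
\[
\rho(h)\leq\sum_P|P|\,h_Pd_t(P)=\frac1t\int Hh\,d\mu_t\leq\mu_t(Q).\qedhere
\]
\end{proof}

Let $\G_t$ be the family of cubes $Q$ with $0<\mu_t(Q)\leq1$ that are not $t$-exceptional.

\begin{lemma}\label{carleson}
If $Q\in\G_t$, then $\omega_t(Q)\leq t$ and
\[
\sum_{P\in\G_t,\ P\subset Q}\omega_t(P)\mu_t(P)\leq2t\mu_t(Q).
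\]
\end{lemma}

\begin{proof}
If $\omega_t(Q)>t$, then $W_{t,Q}>t$ on all of $Q$, and $Q$ would be exceptional. Let $Q_i$ be the maximal cubes $P\subset Q$ with $\sum_{P\subset R\subset Q}\omega_t(R)>t$. They are disjoint proper subcubes of $Q$, and their union is $\{W_{t,Q}>t\}$. Hence $\sum_i\mu_t(Q_i)\leq\frac12\mu_t(Q)$.

The sum of $\omega_t(P)\chi_P$ over those $P\subset Q$ that lie in no $Q_i$ is at most $t$. So these cubes contribute at most $t\mu_t(Q)$. Repeat the argument in the maximal cubes of $\G_t$ contained in the cubes $Q_i$, and continue in this way. Every cube is reached after finitely many steps, and the total is at most $t\mu_t(Q)(1+\frac12+\frac14+\cdots)$.
\end{proof}

We now pass from cubes to arbitrary parts of $\mu_t$. The Carleson embedding that one would like to use sits at the endpoint $L^1$, where it fails. We move away from the endpoint by comparing each cube with a suitable ancestor.

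\begin{lemma}\label{energy}
Suppose that \eqref{B} holds, and put $c=2^{-n-1}\beta$. Let $\nu\leq\mu_t$ be a measure with $\nu(E_t)=0$ and total mass $\norm{\nu}\leq1$. Then
\[
\sum_P|P|\,\Phi_P^*\Big(\frac{c\,\nu(P)}{t\,\ell(P)^{n-m}}\Big)\leq(4n+8)\norm{\nu}.
\]
\end{lemma}

\begin{proof}
Call $Q$ \emph{large} if $\mu_t(Q)>1$. In this case $t\norm{g\chi_Q}_\varphi>1$, so $\gamma(Q)<t$ by \eqref{B}. All ancestors of $Q$ are large as well. By \eqref{ident} and the definition of $\gamma(Q)$, we get $\sum_{R\supset Q}\omega_t(R)\leq t$. Consequently,
\begin{equation}\label{large}
\sum_{R\text{ large}}\omega_t(R)\chi_R\leq t .
\end{equation}
A cube $R$ with $\nu(R)>0$ is not exceptional, so it is either large or in $\G_t$. In both cases $\omega_t(R)\leq t$, and hence $|R|\,\Phi_R^*(d_t(R))\leq1$ by \eqref{ident}. For such $R$ put
\[
\vartheta(R)=\nu(R)/\bar\mu_t(R)\in(0,1].
\]

Fix $P$ with $\nu(P)>0$, and let $P^{(j)}$ be its ancestor of side $2^j\ell(P)$. Take the least $j\geq0$ such that $R=P^{(j)}$ satisfies
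\[
\vartheta(R)\geq2^{-jn}\qquad\text{or}\qquad\ell(R)=\ell_0 .
\]
It exists because $\vartheta(P^{(j)})\geq\nu(P)$. We have $\nu(P)\leq2^{-(j-1)n}\bar\mu_t(R)$. This is clear for $j=0$, and follows from the minimality of $j$ otherwise. Thus
\[
d:=\frac{c\,\nu(P)}{t\,\ell(P)^{n-m}}\leq c\,2^{n}2^{-jm}d_t(R)\leq\frac\beta2\,d_t(R).
\]
Convexity and Lemma \ref{freeze}(iii) give
\[
\Phi_P^*(d)\leq\frac{2d}{\beta}\cdot\frac{\Phi_R^*(d_t(R))}{d_t(R)},
\]
and therefore
\begin{equation}\label{gain}
|P|\,\Phi_P^*(d)\leq2^{-j}\,\nu(P)\,\omega_t(R)/t .
\end{equation}

We sum \eqref{gain} over $P$. For fixed $R$ and $j$, the numbers $\nu(P)$ add up to at most $\nu(R)$. By \eqref{large}, the large cubes $R$ contribute at most $2\norm{\nu}$. So do the cubes of side $\ell_0$, since they are disjoint and $\omega_t(R)\leq t$. Every other $R$ lies in $\G_t$ and occurs only with $2^{-j}\leq\vartheta(R)^{1/n}$. These cubes contribute at most
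\begin{equation}\label{rest}
\frac2t\sum_{R\in\G_t,\ \nu(R)>0}\vartheta(R)^{1+1/n}\,\omega_t(R)\mu_t(R).
\end{equation}

Let $0<s<1$. In any finite family of cubes of $\G_t$ with $\vartheta(R)>s$, the maximal ones have total $\mu_t$-measure at most $\norm{\nu}/s$. Lemma \ref{carleson} now gives
\[
\sum_{R\in\G_t,\ \vartheta(R)>s}\omega_t(R)\mu_t(R)\leq2t\norm{\nu}/s .
\]
Integrating against $(1+\frac1n)s^{1/n}\,ds$ over $(0,1)$, we see that \eqref{rest} is at most $4(n+1)\norm{\nu}$.
\end{proof}

\section{Pointwise multipliers}

We first state the reduction to the tree. It involves neither $\mu$ nor $\varphi$.

\begin{theorem}\label{discrete}
Let $\varphi_1$ satisfy \eqref{A}.
\begin{enumerate}
\item[(i)] For every $u\in C_c^\infty(\R^n)$ with $\norm{D_mu}_{\varphi_1}\leq1$ there is $h$ with $\rho(h)\leq1$ and $|u|\leq CHh$ everywhere.
\item[(ii)] For every finitely supported $h$ with $\rho(h)\leq1$ there is $u\in C_c^\infty(\R^n)$ with $\norm{D_mu}_{\varphi_1}\leq C$ and $u\geq Hh$ everywhere.
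\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take $\theta$ from Lemma \ref{majorant} and put $h_P=\frac{\beta}{2|P|}\int\theta_PD_mu$. By Lemma \ref{freeze}(i),
\[
\rho(h)\leq\sum_P\int\theta_P(y)\,\varphi_1(y,D_mu(y))\,dy\leq1 .
\]
Part (ii) follows from Lemma \ref{test} and Lemma \ref{freeze}(ii).
\end{proof}

By the Fatou property, it follows that
\begin{equation}\label{tree}
\norm{g}_M\approx\norm{g}_H:=\sup\{\norm{g\,Hh}_\varphi:\rho(h)\leq1\},
\end{equation}
and that the supremum may be restricted to finitely supported $h$. The same is true with any Banach ideal space with the Fatou property in place of $L^\varphi(\mu)$.

\begin{theorem}\label{main}
Let $n,m\geq1$ and $\ell_0\in\{1,\infty\}$, and let $\varphi_1$ satisfy \eqref{A}. Let $\mu$ be any $\sigma$-finite Borel measure on $\R^n$ and $\varphi$ any Musielak--Orlicz function over $\mu$. Then $g\in M(W^{m,\varphi_1},L^\varphi(\mu))$ if and only if $g/\lambda$ satisfies \eqref{B} and \eqref{W} for some $\lambda>0$. Moreover,
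\[
\norm{g}_M\approx N(g),
\]
with constants depending only on $n$, $m$ and $\beta$.
\end{theorem}

\begin{proof}
By \eqref{tree} and homogeneity, it is enough to prove two implications. Conditions \eqref{B} and \eqref{W} imply $\norm{g}_H\leq C$, and $\norm{g}_H\leq\frac18$ implies \eqref{B} and \eqref{W}.

\emph{Sufficiency.} Assume \eqref{B} and \eqref{W}. Let $c$ be as in Lemma \ref{energy} and put $K=(4n+9)/c$. We first show that for every $t>0$ and every $h$ with $\rho(h)<1$,
\begin{equation}\label{weak}
\mu_t(\{Hh\geq Kt\}\setminus E_t)\leq\rho(h).
\end{equation}
Suppose not. Since $\mu$ is $\sigma$-finite, there is a measure $\nu\leq\mu_t$ concentrated on the set in \eqref{weak} with $\rho(h)<\norm{\nu}\leq1$. By Young's inequality and Lemma \ref{energy},
\[
(4n+9)\norm{\nu}\leq\frac ct\int Hh\,d\nu
=\sum_P|P|\,h_P\,\frac{c\,\nu(P)}{t\,\ell(P)^{n-m}}
\leq\rho(h)+(4n+8)\norm{\nu}.
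\]
This contradicts $\rho(h)<\norm{\nu}$, so \eqref{weak} holds.

Now let $h$ be finitely supported with $\rho(h)\leq\frac12$. We split it according to the levels of $Hh$. Define the intervals
\[
J_P=\Big[\sum_{R\supsetneq P}\ell(R)^mh_R,\ \sum_{R\supset P}\ell(R)^mh_R\Big),\qquad
I_k=[2^kK,2^{k+1}K),
\]
and put $h^k_P=\ell(P)^{-m}|J_P\cap I_k|$. Then $\sum_kh_P^k=h_P$, so $\sum_k\rho(h^k)\leq\rho(h)$ by superadditivity. The intervals $J_P$ with $P\ni x$ partition $[0,Hh(x))$. Hence $Hh^k(x)=2^kK$ whenever $Hh(x)\geq2^{k+1}K$. Applying \eqref{weak} to $h^k$ with $t=2^k$, and then \eqref{W}, we obtain
\begin{align*}
I_\varphi\Big(\frac{g\,Hh}{4K}\Big)
&\leq\sum_k\mu_{2^k}(\{2^{k+1}K\leq Hh<2^{k+2}K\})\\
&\leq\sum_k\big(\mu_{2^k}(E_{2^k})+\rho(h^k)\big)\leq\frac32 .
\end{align*}
Thus $\norm{g\,Hh}_\varphi\leq8K$, and $\norm{g}_H\leq16K$.

\emph{Necessity.} Assume that $\norm{g}_H\leq\frac18$. Fix $Q$ and $0<t<\gamma(Q)$, and put $d_P=\ell(P)^{m-n}/t$. By the definition of $\gamma(Q)$,
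\[
\sum_{P\supset Q}\ell(P)^m\,\Phi_P^*(d_P)/d_P>t .
\]
So we can choose $h$, supported on finitely many cubes $P\supset Q$, with $h_P\leq\Phi_P^*(d_P)/d_P$ and $\sum_P\ell(P)^mh_P=t$. By \eqref{young}, $\rho(h)\leq\sum_P|P|h_Pd_P=1$. Since $Hh=t$ on $Q$, we get $t\norm{g\chi_Q}_\varphi\leq\frac18$. This proves \eqref{B}.

To prove \eqref{W}, consider a finite family $\mathcal S$ of pairs $(Q,k)$ in which each $Q$ is $2^k$-exceptional and cubes with the same $k$ are disjoint. By monotone convergence, it suffices to show that
\[
\Sigma(\mathcal S):=\sum_{(Q,k)\in\mathcal S}\mu_{2^k}(Q)\leq1 .
\]
We use induction on the number of pairs. Each term is at most $1$, so the inductive hypothesis gives $\Sigma(\mathcal S)\leq2$. Let $h^{Q,k}$ and $S_{Q,k}$ be given by Lemma \ref{raise}, and put $h_P=\max_{\mathcal S}h^{Q,k}_P$. Then $\rho(h)\leq\Sigma(\mathcal S)\leq2$. Hence $\norm{g\,Hh}_\varphi\leq\frac14$, and $I_\varphi(g\,Hh)\leq\frac14$ by \eqref{nm}.

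On the other hand, $Hh\geq2^k$ on $S_{Q,k}$. A point lies in at most one set $S_{Q,k}$ for each $k$, and $\varphi(x,2s)\geq2\varphi(x,s)$. Therefore
\[
\sum_{(Q,k)\in\mathcal S}\varphi(x,2^k|g(x)|)\,\chi_{S_{Q,k}}(x)\leq2\varphi\big(x,|g(x)|Hh(x)\big).
\]
Integrating, we get $\frac12\Sigma(\mathcal S)\leq2I_\varphi(g\,Hh)\leq\frac12$. This closes the induction.
\end{proof}

When a power separates $\varphi_1$ from $\varphi$, the exceptional cubes disappear and \eqref{W} becomes a testing condition of Kerman--Sawyer type.

\begin{corollary}\label{KS}
In the setting of Theorem \ref{main}, suppose that for some $r\geq1$ the function $\varphi_1(x,t)/t^r$ is nonincreasing in $t$ and $\varphi(x,t)/t^r$ is nondecreasing in $t$. Then $\norm{g}_M$ is equivalent to the infimum of all $\lambda>0$ for which $g/\lambda$ satisfies \eqref{B} and
\begin{equation}\label{ks}
\sum_{P\subset Q}|P|\,\Phi_P^*\Big(\frac{\mu_t(P)}{t\,\ell(P)^{n-m}}\Big)\leq\frac12\mu_t(Q)
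\qquad\text{whenever }\mu_t(Q)\leq1 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{ident}, the left side of \eqref{ks} equals $t^{-1}\int W_{t,Q}\,d\mu_t$. So \eqref{ks} and Chebyshev's inequality exclude exceptional cubes, and \eqref{W} holds.

Conversely, let $\norm{g}_H\leq\frac18$, so that \eqref{B} holds. Suppose that $Q$ is $t$-exceptional. Put $e=\mu_t(Q)\in(0,1]$ and take $h$ from Lemma \ref{raise}. Then $I_\varphi(g\,Hh)>e/2$. But $\rho(e^{-1/r}h)\leq1$, so $\norm{g\,Hh}_\varphi\leq e^{1/r}/8$ and $I_\varphi(g\,Hh)\leq8^{-r}e$. This is a contradiction. Hence Lemma \ref{carleson} gives \eqref{ks} with $2$ in place of $\frac12$. The measure $\mu_{4t}$ for $g/4$ is the measure $\mu_t$ for $g$, so by convexity $g/4$ satisfies \eqref{ks}.
\end{proof}

For $\varphi=t$ we obtain a description of the positive measures in the dual of $W^{m,\varphi_1}$. For $\varphi_1=t^p$, $1<p<\infty$, this is Wolff's inequality \cite{HW83}, and for $\varphi_1=t$, $m=1$ it is the theorem of Meyers and Ziemer \cite{MZ77}. A variant for $m=1$ and Orlicz functions which are doubling together with their conjugates appears in \cite{CGZ}.

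\begin{corollary}
Let $\varphi_1$ satisfy \eqref{A} and let $\nu$ be a locally finite Borel measure. Then the best constant $B$ in the inequality
\[
\int|u|\,d\nu\leq B\norm{D_mu}_{\varphi_1},\qquad u\in C_c^\infty(\R^n),
\]
satisfies
\[
B\approx\inf\Big\{\lambda>0:\sum_P|P|\,\Phi_P^*\Big(\frac{\nu(P)}{\lambda\,\ell(P)^{n-m}}\Big)\leq1\Big\}.
\]
\end{corollary}

\begin{proof}
By \eqref{tree}, $B\approx\sup\{\sum_P|P|\,h_P\,\nu(P)\ell(P)^{m-n}:\rho(h)\leq1\}$. This is the Orlicz norm of the sequence $(\nu(P)\ell(P)^{m-n})$ in the Musielak--Orlicz space over $\D$ with weights $|P|$ and functions $\Phi_P^*$. The Orlicz norm lies between the Luxemburg norm and twice the Luxemburg norm \cite{Mu83,HH19}.
\end{proof}

\section{Multipliers between Sobolev spaces}

In this section $\mu$ is Lebesgue measure, $\ell_0=1$, and each $\varphi(x,\cdot)$ is non-degenerate. We recall the theorem of \cite{LT21} in the form needed here. Under these assumptions \eqref{zero} holds with
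\[
\varphi\ominus\varphi_1(x,s)=\sup\{\varphi(x,st)-\varphi_1(x,t):0\leq t<b(x)\},
\]
where $b(x)=\sup\{t:\varphi_1(x,t)<\infty\}$.

For $g\in W^{1,1}_{\mathrm{loc}}(\R^n)$, let $\norm{g}_{M(W^{1,\varphi_1},W^{1,\varphi})}$ be the best constant $B$ in
\begin{equation}\label{ww}
\norm{D_1(gu)}_\varphi\leq B\norm{D_1u}_{\varphi_1},\qquad u\in C_c^\infty(\R^n).
\end{equation}
For $\varphi_1=\varphi=t^p$, the following is the classical description of the multiplier algebra of $W^{1,p}$, see \cite{MS09}.

\begin{theorem}
Let $\varphi_1$ satisfy \eqref{A} and let $g\in W^{1,1}_{\mathrm{loc}}(\R^n)$. Then
\[
\norm{g}_{M(W^{1,\varphi_1},W^{1,\varphi})}\approx\norm{g}_{M(L^{\varphi_1},L^\varphi)}+N(|\nabla g|),
\]
where $N$ is taken with $m=1$. In particular, $g$ is a multiplier from $W^{1,\varphi_1}$ to $W^{1,\varphi}$ if and only if $g\in L^{\varphi\ominus\varphi_1}$ and $|\nabla g|/\lambda$ satisfies \eqref{B} and \eqref{W} for some $\lambda>0$.
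\end{theorem}

\begin{proof}
The upper estimate follows from $D_1(gu)\leq|g|D_1u+|\nabla g||u|$ and Theorem \ref{main}.

Suppose now that \eqref{ww} holds with $B<\infty$. Let $\eta\in C_c^\infty(\R^n)$ and $u_k=k^{-1}\eta\sin(kx_1)$. Then $D_1u_k\leq|\eta|+k^{-1}D_1\eta$ and
\[
g\eta\cos(kx_1)=\partial_1(gu_k)-k^{-1}\partial_1(g\eta)\sin(kx_1).
\]
Applying \eqref{ww} to $u_k$ and to $\eta$, we get
\[
\norm{g\eta\cos(kx_1)}_\varphi\leq B\norm{\eta}_{\varphi_1}+2Bk^{-1}\norm{D_1\eta}_{\varphi_1}.
\]
The same bound holds with the sine in place of the cosine. Adding the two and letting $k\to\infty$ gives $\norm{g\eta}_\varphi\leq2B\norm{\eta}_{\varphi_1}$.

If $f$ is bounded and has compact support, take $\eta=f*\kappa_r$ with $r=2^{-j}\to0$. Lemma \ref{freeze}(iv) and Fatou's lemma give $\norm{gf}_\varphi\leq CB\norm{f}_{\varphi_1}$. By the Fatou property this extends to all $f\in L^{\varphi_1}$, so $\norm{g}_{M(L^{\varphi_1},L^\varphi)}\leq CB$.

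Finally, $u\nabla g=\nabla(gu)-g\nabla u$, and so $\norm{u|\nabla g|}_\varphi\leq CB\norm{D_1u}_{\varphi_1}$. Theorem \ref{main} yields $N(|\nabla g|)\leq CB$. The last assertion follows from \eqref{zero}.
\end{proof}

We have not treated multipliers into Sobolev spaces of order greater than one, nor functions $\varphi_1$ that fail \eqref{A}.

\end{document}
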